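# Escape rates and dimension drop for countable conformal systems, without thin annuli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pollicott and Urbański computed the escape rate through a shrinking ball, and the resulting drop in Hausdorff dimension, for conformal graph directed Markov systems on countable alphabets. They assume a thin annulus condition at the centre and, for the dimension, a "powering" condition. We remove both, treat every centre, and obtain an error term that is uniform in the ball and of optimal order. The escape rate results need no separation condition and also hold for affine systems. The uniform estimates hold for all semialgebraic holes of bounded complexity.

## 1. Introduction

### 1.1 Setting

Let $E$ be a finite or countable set of edges on a finite vertex set, with initial and terminal vertices $i(e),t(e)$. Let $A$ be a 0–1 matrix such that $A_{ee'}=1$ implies $t(e)=i(e')$. Let $\Sigma$ be the space of admissible sequences $\omega_1\omega_2\dots$, with shift $\sigma$. A *word* $\alpha$ is a nonempty finite admissible sequence, and $[\alpha]$ is its cylinder. We assume that $A$ is *finitely primitive*: there is a finite set $\Lambda$ of words of equal length such that, for all $e,e'$, some $e\lambda e'$ with $\lambda\in\Lambda$ is admissible.

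Each vertex $v$ carries a nonempty compact connected set $X_v\subset\mathbb R^d$ equal to the closure of its interior. After translations these sets are disjoint, and $X$ is their union. The maps $\phi_e:X_{t(e)}\to X_{i(e)}$ are injective, with a common Lipschitz constant less than 1. We consider two types of system.

* **Conformal:** there are connected open sets $\Omega_v\supset X_v$ such that each $\phi_e$ extends to a $C^1$ conformal diffeomorphism of $\Omega_{t(e)}$ into $\Omega_{i(e)}$.
* **Affine:** each $\phi_e$ is the restriction of an invertible affine map.

Write $\phi_\alpha=\phi_{\alpha_1}\circ\dots\circ\phi_{\alpha_n}$. Let $\pi:\Sigma\to X$ be the coding map and $J=\pi(\Sigma)$ the limit set. We exclude the trivial case where $J$ is finite. The *open set condition* (OSC) says that the sets $\phi_e(\operatorname{Int}X_{t(e)})$ are disjoint. It is assumed only where stated.

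Let $f:\Sigma\to\mathbb R$ be *Hölder* (its oscillation on $n$-cylinders is $O(e^{-an})$ for $n\ge1$, with $a>0$) and *summable* ($\sum_e\exp\sup_{[e]}f<\infty$). Denote its pressure by $P$, its invariant Gibbs measure by $\mu$, and its Birkhoff sums by $f_n$. For $H\subset\Sigma$ put
$$S_n(H)=\{\omega:\sigma^j\omega\notin H\text{ for }0\le j<n\},\qquad K(H)=\pi\Big(\bigcap_nS_n(H)\Big).$$
For a hole $B\subset\mathbb R^d$ we write $H=\pi^{-1}B$, $\varepsilon=\mu(H)$ and $K(B)=K(H)$. Its *escape rate*, if the limit exists, is
$$R(B)=-\lim_{n\to\infty}\tfrac1n\log\mu(S_n(H)).$$

A *loop* at $z\in X$ is a word $\alpha$ with $\phi_\alpha(z)=z$. Only countably many points have loops; they are called pseudo-periodic in [PU].

### 1.2 Previous results

The asymptotics of $R(B)/\varepsilon$ go back to Bunimovich–Yurchenko [BY] and Keller–Liverani [KL]. Ferguson–Pollicott [FP] treated Gibbs measures on conformal repellers, including the dimension drop.

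Put $\varepsilon_r=\mu(\pi^{-1}B(z,r))$. The measure is *weakly boundary thin* (WBT) at $z$ if, for some $\beta>0$, the annulus about $z$ with radii $r\pm\varepsilon_r^\beta$ has measure $o(\varepsilon_r)$. For conformal systems with the strong open set condition, Pollicott and Urbański [PU, Theorems 1.1–1.6] proved the following.

* Assume WBT at $z$. The upper and lower escape rates divided by $\varepsilon_r$ tend to 1 if $z$ has no loop. They tend to $1-e^{f_p(\xi^\infty)-pP}$ if $z=\pi(\xi^\infty)$ is an interior uniquely periodic point of period $p$ and $f$ comes from a Hölder family of functions on $X$.
* For strongly regular systems, the analogous formula for the dimension drop holds under WBT and an additional powering condition at $z$.
* For infinite alphabets, WBT holds at *almost every* $z$, given geometric irreducibility and a moment condition on $f$. This rests on Pawelec–Urbański–Zdunik [PUZ]. For finite alphabets it holds everywhere if $d=1$ or the system is geometrically irreducible.

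Bruin–Demers–Todd [BDT] treat interval maps with countably many branches, under a large images condition on the holes. Haydn–Yang [HY] and Davis–Haydn–Yang [DHY] treat $\phi$-mixing and Gibbs–Markov systems, but assume annulus estimates for metric holes. Huang–Li–Velani [HLV] prove annulus estimates and exponential mixing for balls for *finite* conformal systems with the OSC. Sharp error terms for hitting times are known for cylinders [Ab] and under spectral hypotheses on the holes [Ke]. Hensley [He] found a two-term expansion of the dimension drop for the Gauss map with a hole at 0.

### 1.3 New results

A set $B\subset\mathbb R^d$ has *complexity at most $D$* if membership in $B$ is determined by the signs ($+,0,-$) of $D$ polynomials of degree at most $D$. Open and closed balls have complexity at most 2.

Fix a large constant $\kappa$. For a hole with $0<\varepsilon\le1/2$ put
$$m=\lceil\kappa\log(1/\varepsilon)\rceil,\qquad N=2m,\qquad \theta(B)=\frac{\mu\big(H\cap\sigma^{-1}S_N(H)\big)}{\varepsilon}.$$
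Thus $\theta(B)$ is the conditional probability of not returning to the hole within $N$ steps.

**Theorem A.** *Consider a conformal or affine system and a summable Hölder potential, and fix $D$. For every sufficiently large $\kappa$ there are $\varepsilon_0,c,C>0$ such that the following holds for every $B$ of complexity at most $D$ with $0<\varepsilon\le\varepsilon_0$. The escape rate exists, $c\le\theta(B)\le1$, and*
$$|R(B)-\theta(B)\varepsilon|\le C\varepsilon^2\log\frac1\varepsilon,\qquad \sup_{n\ge0}\big|\mu(S_n(H))-e^{-n\theta(B)\varepsilon}\big|\le C\varepsilon\log\frac1\varepsilon .$$

We shall see that $\mu\circ\pi^{-1}$ has no atoms. So Theorem A covers all balls centred in $\overline J$ with radius below a fixed $r_0>0$.

Call a loop at $z$ *simple* if no proper prefix of it is a loop at $z$. Let $F_z$ be the set of simple loops.

**Theorem B.** *In the setting of Theorem A, let $z\in\overline J$ be arbitrary and put $H_r=\pi^{-1}B(z,r)$. As $r\to0$, both $R(B(z,r))/\varepsilon_r$ and $\theta(B(z,r))$ equal $\Theta_z(r)+o(1)$, where*
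$$\Theta_z(r)=1-\frac1{\varepsilon_r}\sum_{\alpha\in F_z}\mu\big([\alpha]\cap\sigma^{-|\alpha|}H_r\big).$$
*Moreover:*

(a) *If $z$ has no loop, then $\Theta_z(r)=1$. This covers all but countably many $z$.*

(b) *If the OSC holds and $z\in\operatorname{Int}X$ has a loop, then $z=\pi(\xi^\infty)$ for a unique sequence $\xi^\infty$, of prime period $p$ say, and $\Theta_z(r)\to1-e^{f_p(\xi^\infty)-pP}$.*

(c) *Suppose that $A_{ee'}=1$ whenever $t(e)=i(e')$, as for an iterated function system. Suppose also that $f(\omega)=f^{(\omega_1)}(\pi\sigma\omega)$ with each $f^{(e)}$ continuous on $X_{t(e)}$. Then, at every $z\in\overline J$,*
$$\Theta_z(r)\to1-\sum_{\alpha\in F_z}e^{f_{|\alpha|}(\alpha^\infty)-|\alpha|P}.$$

For the dimension we assume, as in [PU], that the system is conformal, satisfies the OSC, and has the distortion property
$$\big||\phi_e'(x)|-|\phi_e'(y)|\big|\le C\inf|\phi_e'|\cdot|x-y|^a\qquad(x,y\in X_{t(e)}).$$
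Let $\zeta(\omega)=\log|\phi'_{\omega_1}(\pi\sigma\omega)|$, and let $P(s)$ and $\mu_s$ be the pressure and Gibbs measure of $s\zeta$. The system is *strongly regular* if $0<P(s)<\infty$ for some $s\ge0$. Put $b=\dim_HJ$ and $\chi=-\int\zeta\,d\mu_b$.

**Theorem C.** *Let such a system be strongly regular, and take $\mu=\mu_b$. With the quantifiers of Theorem A,*
$$\Big|\,b-\dim_HK(B)-\frac{\theta(B)\varepsilon}{\chi}\Big|\le C\varepsilon^2\log\frac1\varepsilon .$$
*Consequently, at every $z\in\overline J$,*
$$\frac{b-\dim_HK(B(z,r))}{\varepsilon_r}=\frac{\Theta_z(r)}\chi+o(1).$$
*The limit is $1/\chi$ in case* (a), *and $(1-|\phi_\xi'(z)|^b)/\chi$ in case* (b), *where $|\xi|=p$.*

The exponent $b$ in the last constant is omitted in the arXiv statement of [PU, Theorem 1.3].

Thus WBT, powering, geometric irreducibility and the moment condition are all unnecessary. Section 7 shows that WBT can fail almost everywhere, that the error terms for the escape rate and the dimension are optimal, that $\Theta_z(r)$ need not converge in general, and that strong regularity is needed.

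The main idea is to estimate the cylinders *cut* by the hole, and not a metric annulus. Their total measure decays exponentially in their length, uniformly in the hole (Section 3). The rest of the proof uses no spectral theory of operators with holes.

## 2. Standard facts

Constants $c,C>0$ may change from line to line but never depend on the hole.

Let $\mathcal Lu(\omega)=\sum_ee^{f(e\omega)}u(e\omega)$, summed over admissible $e\omega$. It acts on bounded Hölder functions, with norm $\|\cdot\|$. We use the Ruelle–Perron–Frobenius theorem [MU, Chapter 2]. There are a probability $\nu$ and a Hölder function $h$, bounded away from 0 and $\infty$, such that $\mathcal L^*\nu=e^P\nu$, $\mu=h\nu$, and
$$\|e^{-kP}\mathcal L^ku-\nu(u)h\|\le C\gamma^k\|u\|$$
for some $\gamma<1$. Also $\mu[\alpha]\asymp e^{f_n(\omega)-nP}$ for $\omega\in[\alpha]$ and $n=|\alpha|$. In particular,
$$\mu[\alpha\tau]\asymp\mu[\alpha]\mu[\tau]\quad\text{whenever $\alpha\tau$ is admissible.}\tag{1}$$

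Put $p_\alpha(\omega)=e^{f_n(\alpha\omega)-nP}h(\alpha\omega)/h(\omega)$ if $\alpha\omega$ is admissible, and $p_\alpha(\omega)=0$ otherwise. For Borel sets $V$,
$$\mu([\alpha]\cap\sigma^{-n}V)=\int_Vp_\alpha\,d\mu\le C\mu[\alpha]\mu(V).\tag{2}$$
The function $u=hp_\alpha$ has $\nu(u)=\mu[\alpha]$ and $\|u\|\le C\mu[\alpha]$. Apply the spectral estimate to $u$, integrate over $V$, and sum over $\alpha$. For every union $U$ of $n$-cylinders this gives
$$|\mu(U\cap\sigma^{-n-k}V)-\mu(U)\mu(V)|\le C\gamma^k\mu(U)\mu(V).\tag{3}$$

Finally, **every set $\pi[\alpha]$ is infinite**. Indeed, by finite primitivity $J$ is covered by the finitely many sets $\phi_{\alpha\lambda}^{-1}(\pi[\alpha])$ with $\lambda\in\Lambda$, and the maps are injective.

## 3. Cylinders cut by a hole

**Proposition 1.** *For a conformal or affine system and each $D$, there is a finite set $T$ of words with the following property. For every word $\alpha$ and every polynomial $Q$ of degree at most $D$, there is $\tau\in T$ such that $\alpha\tau$ is admissible and $\operatorname{sgn}Q$ is constant on $\pi[\alpha\tau]$.*

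The compactness argument below is related to those used for friendly measures [KLW, U]. For finite systems, a planar dichotomy of the kind we use appears in [HLV].

*Proof.* Call a word $\beta$ *good* if there is a finite set $T_0$ of words beginning with $\beta$ such that, whenever $\alpha\beta$ is admissible and $\deg Q\le D$, the sign of $Q\circ\phi_\alpha$ is constant on $\pi[\tau]$ for some $\tau\in T_0$. One good word suffices: take for $T$ the admissible words $\lambda\tau$ with $\lambda\in\Lambda$ and $\tau\in T_0$. We may ignore $Q=0$. We use two criteria for goodness.

**(I)** *Let $Y=\overline{\pi[\beta]}$. Suppose there is a compact set $\mathcal F\subset C(Y)\setminus\{0\}$ such that each $Q\circ\phi_\alpha$ either vanishes on $Y$ or has the same sign at every point of $Y$ as some member of $\mathcal F$. Then $\beta$ is good.*

Each $F\in\mathcal F$ is nonzero at $\pi\omega$ for some $\omega\in[\beta]$. For a long prefix $\tau$ of $\omega$, it has constant sign and is bounded away from zero on $\pi[\tau]$. The same $\tau$ works for all functions near $F$. A finite subcover of $\mathcal F$ gives $T_0$.

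**(II)** *Suppose that $\pi[\beta]$ lies in an arc $\Gamma$, and that each function $\operatorname{sgn}(Q\circ\phi_\alpha)|_\Gamma$ has at most $M$ discontinuities, with $M$ independent of $Q$ and $\alpha$. Then $\beta$ is good.*

Choose $M+1$ distinct points of $\pi[\beta]$, and disjoint connected relative neighbourhoods $\Gamma_j\subset\Gamma$ of them. Choose words $\tau_j$ beginning with $\beta$ such that $\pi[\tau_j]\subset\Gamma_j$. For any $Q$ and $\alpha$, some $\Gamma_j$ contains no discontinuity, so the sign is constant there.

Now fix a one-letter word $\beta$, and put $v=i(\beta)$.

*Case 1: $d=1$.* Each $Q\circ\phi_\alpha$ has at most $D$ zeros. Apply (II) with $\Gamma=X_v$.

*Case 2: the system is affine, or conformal with $d\ge3$.* If $\phi_\alpha$ is affine, then $Q\circ\phi_\alpha$ is a polynomial of degree at most $D$. Otherwise, by Liouville's theorem, $\phi_\alpha$ is a Möbius map with pole $x_0\notin\Omega_v$. Then $|x-x_0|^{2D}Q(\phi_\alpha x)$ is a polynomial of degree at most $2D$. The restrictions to $Y$ of polynomials of degree at most $2D$ form a finite-dimensional subspace of $C(Y)$. Apply (I) to its unit sphere.

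*Case 3: the system is conformal, $d=2$, and no nonzero real-analytic function on $\Omega_v$ vanishes on $\pi[\beta]$.* Fix $x_0\in\Omega_v$. By the theorems of Koebe and Hurwitz, the univalent holomorphic maps $\psi$ on $\Omega_v$ with $\psi(x_0)=0$ and $\psi'(x_0)=1$ form a compact family for locally uniform convergence. Each $\phi_\alpha$ is such a map followed by a similarity, possibly orientation reversing.

Hence $Q\circ\phi_\alpha$ is a positive multiple of $\widetilde Q\circ\psi$, where $\deg\widetilde Q\le D$ and the coefficient vector of $\widetilde Q$ has norm 1. The restrictions to $Y$ of all such functions $\widetilde Q\circ\psi$ form a compact set. Each $\widetilde Q\circ\psi$ is real-analytic, and it is not identically zero because $\psi$ is open. By the case assumption it does not vanish identically on $Y$. Apply (I).

*Case 4: the system is conformal, $d=2$, and a real-analytic $g\not\equiv0$ on $\Omega_v$ vanishes on $\pi[\beta]$.* For each vertex $w$, let
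$$g_w=\prod_\lambda g\circ\phi_{\beta\lambda},$$
where $\lambda\in\Lambda$ ranges over the words with $\beta\lambda$ admissible and $t(\lambda)=w$. This function is real-analytic on $\Omega_w$ and not identically zero. It vanishes on $J\cap X_w$, since each $\omega\in\Sigma$ can be preceded by some $\beta\lambda$.

Choose $\delta>0$ and finite unions $\Delta_w\subset\Omega_w$ of closed discs containing the $\delta$-neighbourhoods of the $X_w$. Then
$$Z_w=\{x\in\Delta_w:g_w(x)=0\}$$
is a compact semianalytic set of dimension at most 1 containing $J\cap X_w$.

We use three standard properties of the o-minimal structure of globally subanalytic sets [DM]. Each such set is a finite union of analytic cells. If it is nonempty, its frontier $\overline S\setminus S$ has smaller dimension. In a definable family of finite sets, the cardinalities are bounded. These give:

1. Outside a finite set, $Z_w$ is locally an embedded real-analytic arc.
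2. There is $M$ such that $\operatorname{sgn}Q|_{Z_w}$ has at most $M$ discontinuities whenever $\deg Q\le D$.

For the second statement, the discontinuities lie in the frontiers of the three sets $Z_w\cap\{\operatorname{sgn}Q=\text{const}\}$. These frontiers are finite and form a definable family in the coefficients of $Q$.

Since $\pi[\beta]$ is infinite, some $x=\pi\omega$ with $\omega\in[\beta]$ has a neighbourhood in $Z_v$ that is a compact analytic arc $\Gamma$. For all $\alpha$ with $t(\alpha)=v$ we have $|\phi_\alpha'|\le1$ on $\operatorname{Int}X_v$, and hence at $x$. By Koebe's theorem we may therefore shrink $\Gamma$ so that $\phi_\alpha(\Gamma)\subset B(\phi_\alpha x,\delta)$ for all these $\alpha$. Choose a prefix $\beta'$ of $\omega$ with $\pi[\beta']\subset\Gamma$.

Let $\alpha\beta'$ be admissible and put $w=i(\alpha)$. The function $g_w\circ\phi_\alpha$ is analytic along $\Gamma$ and vanishes on the infinite set $\pi[\beta']$. It therefore vanishes on $\Gamma$. Thus $\phi_\alpha$ maps $\Gamma$ continuously and injectively into the fixed set $Z_w$. It follows that $\operatorname{sgn}(Q\circ\phi_\alpha)|_\Gamma$ has at most $M$ discontinuities. By (II), $\beta'$ is good. ∎

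Let $\partial_nH$ be the union of the $n$-cylinders that meet both $H$ and its complement.

**Corollary 2.** *For each $D$ there are $C>0$ and $\rho\in(0,1)$ such that, for all $B$ of complexity at most $D$ and all $n\ge1$,*
$$\mu(\partial_nH)\le C\rho^n,\tag{4}$$
$$\mu(H\cap\sigma^{-n}H)\le C\varepsilon(\varepsilon+\rho^n).\tag{5}$$
*Moreover, $\mu\circ\pi^{-1}$ has no atoms.*

*Proof.* Fix $Q$. Let $U_n$ be the union of the $n$-cylinders on which $\operatorname{sgn}Q\circ\pi$ is not constant. These sets decrease with $n$. Let $\ell$ be the largest length of a word in $T$. By Proposition 1 and (1), each $n$-cylinder $[\alpha]\subset U_n$ has a subset of measure at least $c\mu[\alpha]$ that misses $U_{n+\ell}$. Hence $\mu(U_{n+\ell})\le(1-c)\mu(U_n)$, with $c$ independent of $Q$. The set $\partial_nH$ is covered by $D$ such sets $U_n$, which proves (4).

For (5), sum (2) over the $n$-cylinders meeting $H$; their union is $H\cup\partial_nH$. Finally, if $B$ is a point then $H$ contains no cylinder. So $H\subset\partial_nH$ for every $n$, and $\mu(H)=0$. ∎

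## 4. Proof of Theorem A

The next lemma is a block estimate of the kind used in [Ab, HY]. Its first step is the induction from the Lovász local lemma.

**Lemma 3.** *Let $(I_j)_{j\ge0}$ be a stationary $\{0,1\}$-valued process. Let $N\ge1$ and $0<\eta\le1/(100N)$. Assume that $\mathbb P(I_0=1)\le\eta$ and that*
$$|\mathbb P(U\cap V)-\mathbb P(U)\mathbb P(V)|\le\eta\,\mathbb P(U)\mathbb P(V)$$
*whenever $U$ depends on $(I_k)_{k\le j}$ and $V$ on $(I_k)_{k>j+N}$. Put*
$$a_n=\mathbb P(I_1=\dots=I_n=0),\qquad q=\mathbb P(I_0=1,\ I_1=\dots=I_N=0).$$
*Then $|\log a_n+nq|\le C(N\eta+nN\eta^2)$ for all $n\ge0$, with $C$ absolute.*

*Proof.* Set $a_n=1$ for $n\le0$. For $n\ge0$, stationarity gives
$$d_n:=a_n-a_{n+1}=\mathbb P(I_0=1,\ I_1=\dots=I_n=0).$$
We first prove by induction that $d_n\le2\eta a_n$. If this holds for all smaller indices, then
$$(1-6N\eta)a_{n-k}\le a_n\le a_{n-k}\qquad(0\le k\le3N).\tag{6}$$
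Dropping the conditions on $I_1,\dots,I_N$ gives $d_n\le(1+\eta)\eta a_{n-N}\le2\eta a_n$. This completes the induction, so (6) holds for all $n$.

Let $n\ge N$. Let $U$ be the event defining $q$, and let $V_k=\{I_j=0\text{ for }k<j\le n\}$, so that $\mathbb P(V_k)=a_{n-k}$. Then
$$0\le\mathbb P(U\cap V_{2N})-d_n\le\sum_{j=N+1}^{2N}\mathbb P(\{I_0=I_j=1\}\cap V_{3N})\le N(1+\eta)^2\eta^2a_{n-3N}.$$
Also $\mathbb P(U\cap V_{2N})=(1+O(\eta))\,q\,a_{n-2N}$. Using (6) and $q\le\eta$, we get $d_n/a_n=q+O(N\eta^2)$.

Thus $\log(a_{n+1}/a_n)=-q+O(N\eta^2)$ for $n\ge N$. For $n<N$ it equals $-q+O(\eta)$. Sum over $n$. ∎

**Approximation by cylinders.** Take $\kappa\ge1$ so large that, for all $\varepsilon\le1/2$, we have $C\gamma^m\le\varepsilon$ in (3) and $C\rho^m\le\varepsilon^2$ in (4). From now on $\varepsilon$ is small. Put $q(G)=\mu(G\cap\sigma^{-1}S_N(G))$ and $q=q(H)=\theta(B)\varepsilon$. By invariance,
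$$|q(G)-q|\le(N+1)\,\mu(G\triangle H).\tag{7}$$

Let $G$ be a union of $m$-cylinders with $\mu(G)\le4\varepsilon$. Since $N=2m$, (3) shows that Lemma 3 applies to $I_j=1_G\circ\sigma^j$ with $\eta=4\varepsilon$. Therefore
$$|\log\mu(S_n(G))+nq(G)|\le C(N\varepsilon+nN\varepsilon^2).\tag{8}$$
Apply this to $H\setminus\partial_mH$ and $H\cup\partial_mH$. Each differs from $H$ by measure at most $\varepsilon^2$, and $H$ lies between them. By (7),
$$|\log\mu(S_n(H))+nq|\le C(N\varepsilon+nN\varepsilon^2).\tag{9}$$
This gives the estimate for $R(B)$, once we know that the limit exists.

**Existence of the escape rate.** Let $\mathcal W_n(H)$ be the set of words of length $n$ whose cylinders meet $S_n(H)$. Let $M_n$ be the total measure of these cylinders, with $M_0=1$. Prefixes and suffixes of such words are again such words. So (1) gives $M_{n+k}\le CM_nM_k$, and $y=\lim M_n^{1/n}$ exists. Since $M_n\ge\mu(S_n(H))$, (9) gives $y\ge e^{-2\varepsilon}>\rho$.

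Suppose that $\omega|_{n+k}\in\mathcal W_{n+k}(H)$ but $\sigma^j\omega\in H$ for some $j<n$. Then $\omega|_j\in\mathcal W_j(H)$ and $\sigma^j\omega\in\partial_{n+k-j}H$. By (2) and (4),
$$M_{n+k}\le\mu(S_n(H))+C\sum_{j<n}M_j\rho^{n+k-j}.$$
Fix $\delta>0$ and take $k=\lceil\delta n\rceil$. Choose $y_1>y$ with $y_1\rho^\delta<y^{1+\delta}$. As $n\to\infty$ with $H$ fixed, the sum is $O(y_1^n\rho^{\delta n})=o(M_{n+k})$. Hence
$$y^{1+\delta}\le\liminf\mu(S_n(H))^{1/n}\le\limsup\mu(S_n(H))^{1/n}\le y.$$
Letting $\delta\to0$ shows that $R(B)$ exists.

**Lower bound for $\theta$.** Take $n=\lfloor1/\varepsilon\rfloor$ and $Z=\sum_{j<n}1_H\circ\sigma^j$. By (5), $\int Z^2d\mu\le Cn\varepsilon$. The Cauchy–Schwarz inequality gives $\mu(Z>0)\ge n\varepsilon/C$. On the other hand, decomposing by the last visit to $H$,
$$\mu(Z>0)=\sum_{j<n}\mu(H\cap\sigma^{-1}S_j(H))\le N\varepsilon+nq.$$
Since $N/n\to0$ as $\varepsilon\to0$, we obtain $q\ge c\varepsilon$.

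**The exponential law.** For any $n\ge0$ put $x=nq$. By (9) and $q\ge c\varepsilon$, we have $|\log\mu(S_n(H))+x|\le\delta(1+x)$, where $\delta=CN\varepsilon\le1/2$. Therefore
$$|\mu(S_n(H))-e^{-x}|\le\delta(1+x)e^{(1-x)/2}\le2\delta .$$
This proves Theorem A. ∎

## 5. Proof of Theorem B

Let $z\in X_v$. The set $H_r$ is open and nonempty, so $\varepsilon_r>0$. By Corollary 2, $\varepsilon_r\to0$. By Theorem A it suffices to treat $\theta(B(z,r))$.

If a loop at $z$ is written as $\beta\tau$, injectivity shows that $\beta$ is a loop if and only if $\tau$ is. So a loop is simple exactly when no proper suffix of it is a loop. The cylinders of simple loops are disjoint, so
$$\sum_{\alpha\in F_z}\mu[\alpha]\le1.\tag{10}$$
By (2) and (10), the series defining $\Theta_z(r)$ converges uniformly in $r$.

Let $H_{r,k}$ be the set of points of $H_r$ whose first return to $H_r$ is at time $k$. For fixed $L$, (5) gives
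$$\theta(B(z,r))=1-\frac1{\varepsilon_r}\sum_{k\le L}\mu(H_{r,k})+O(N\varepsilon_r+\rho^L).\tag{11}$$

Fix a word $\alpha$ of length $k$. We claim that, for all small $r$,
$$[\alpha]\cap H_{r,k}=\begin{cases}[\alpha]\cap\sigma^{-k}H_r,&\alpha\in F_z,\\ \emptyset,&\alpha\notin F_z.\end{cases}$$
Indeed, let $\omega\in[\alpha]\cap\sigma^{-k}H_r$ and $x=\pi\sigma^k\omega$. For small $r$ we have $x\in X_v\cap B(z,r)$. The points $\pi\sigma^j\omega$ with $0\le j<k$ are the points $\phi_\tau(x)$, where $\tau$ runs over the suffixes of $\alpha$. If $\tau$ is a loop, then $\phi_\tau(x)\in B(z,r)$ by contraction. If it is not, then $\phi_\tau(x)\notin B(z,r)$ as soon as $2r<|\phi_\tau(z)-z|$. This proves the claim.

By (2), both sides of the claimed identity have measure at most $C\mu[\alpha]\varepsilon_r$ for every $r$. Dominated convergence in $\alpha$ now gives
$$\mu(H_{r,k})=\sum_{\alpha\in F_z,\,|\alpha|=k}\mu([\alpha]\cap\sigma^{-k}H_r)+o(\varepsilon_r).$$
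Insert this in (11), let $r\to0$, and then let $L\to\infty$. This proves the general formula, and (a) follows at once.

**Proof of (b).** Call a finite sequence of edges a *path* if consecutive endpoints match; it need not be admissible. Each $\phi_e$ maps $\operatorname{Int}X_{t(e)}$ onto an open subset of $X_{i(e)}$. By the OSC, this subset misses $\phi_{e'}(X_{t(e')})$ for $e'\ne e$. Cancelling a common prefix, we see that distinct paths $\alpha,\alpha'$ of equal length satisfy
$$\phi_\alpha(\operatorname{Int}X_{t(\alpha)})\cap\phi_{\alpha'}(X_{t(\alpha')})=\emptyset.\tag{12}$$

Let $\xi$ be a shortest loop at $z$, and $p=|\xi|$. For each $n$, the set $\phi_{\xi^n}(\operatorname{Int}X_v)$ is a neighbourhood of $z$. By (12), for small $r$ every element of $H_r$ begins with $\xi^n$. As $H_r\neq\emptyset$, the sequence $\xi^\infty$ is admissible and is the unique coding of $z$. Its prime period is $p$, by minimality of $\xi$.

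If $\alpha$ is any loop, then $\alpha^p=\xi^{|\alpha|}$ by (12), so $\alpha$ begins with $\xi$. Hence $F_z=\{\xi\}$. By (2), $1-\Theta_z(r)$ is the average of $p_\xi$ over $H_r$. By continuity it tends to $p_\xi(\xi^\infty)=e^{f_p(\xi^\infty)-pP}$.

**Proof of (c).** Admissibility of $\alpha\omega$ now depends only on which $X_w$ contains $\pi\omega$. Also $f_{|\alpha|}(\alpha\omega)$ is the value at $\pi\omega$ of a continuous function on $X_{t(\alpha)}$. The functions $u\circ\pi$ with $u\in C(\overline J)$ form a uniformly closed space. This space contains each $e^{-nP}\mathcal L^n1$, whose defining series converges uniformly. It therefore contains $h$.

Consequently $p_\alpha=u_\alpha\circ\pi$ with $u_\alpha\in C(\overline J)$, and the average of $p_\alpha$ over $H_r$ tends to $u_\alpha(z)$. For a loop $\alpha$ this equals $p_\alpha(\alpha^\infty)=e^{f_{|\alpha|}(\alpha^\infty)-|\alpha|P}$. Uniform convergence of the series for $\Theta_z(r)$ completes the proof. ∎

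## 6. Proof of Theorem C

Write $r_\alpha=\sup_{X_{t(\alpha)}}|\phi_\alpha'|$, so that $r_{\alpha\beta}\le r_\alpha r_\beta$. We use the following standard facts about the system without a hole [MU, Chapters 2 and 4].

* The function $\zeta$ is Hölder, $|\phi_\alpha'|\ge cr_\alpha$ on $X_{t(\alpha)}$, and $\operatorname{diam}\phi_\alpha(X_{t(\alpha)})\le Cr_\alpha$.
* Under strong regularity, $b>0$, $P(b)=0$, $P'(b)=-\chi\in(-\infty,0)$, and $\sum_er_e^{b-\delta_0}<\infty$ for small $\delta_0>0$.
* The transfer operator $\mathcal L_s$ of $s\zeta$ is holomorphic in $s$ near $b$, as an operator on bounded Hölder functions.

By analytic perturbation of a simple isolated eigenvalue [Ka], we can choose $\delta_0$ so that $P(s)$, $h_s$ and the functional $\nu_s$ extend holomorphically to a neighbourhood of the disc $|s-b|\le\delta_0$. We can also arrange that the spectral estimate of Section 2, and hence (3), holds with uniform constants for real $s$ in this disc. We choose $\kappa$ using these uniform constants.

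The first lemma replaces the powering hypothesis.

**Lemma 4.** *If $U$ is a union of $n$-cylinders, $n\ge2$, and $s$ is real with $|s-b|\le\delta_0/n$, then*
$$|\mu_s(U)-\mu_b(U)|\le Cn|s-b|\,\mu_b(U)^{1-1/n}.$$

*Proof.* The function $\Phi(s)=e^{-nP(s)}\nu_s(\mathcal L_s^n(1_Uh_s))$ is holomorphic and equals $\mu_s(U)$ for real $s$. For $|\alpha|=n$, bounded distortion gives $\|\mathcal L_s^n(1_{[\alpha]}h_s)\|\le Cr_\alpha^{\operatorname{Re}s}$. On the complex disc $|s-b|\le\delta_0/n$ we also have $|nP(s)|\le C$. On this disc Hölder's inequality gives, with all sums over words of length $n$,
$$|\Phi(s)|\le C\sum_{[\alpha]\subset U}r_\alpha^{b-\delta_0/n}\le C\Big(\sum_{[\alpha]\subset U}r_\alpha^b\Big)^{1-1/n}\Big(\sum_\alpha r_\alpha^{b-\delta_0}\Big)^{1/n}.$$
The last factor is at most $\sum_er_e^{b-\delta_0}$. By the Gibbs property, $|\Phi|\le C\mu_b(U)^{1-1/n}$. Apply the Schwarz lemma to $\Phi-\Phi(b)$. ∎

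The second lemma is Bowen's formula in a form that needs no transitivity. The lower bound follows a covering argument of Furstenberg [Fu].

**Lemma 5.** *Let $G$ be a union of $m$-cylinders, let $s>0$, and put $Z_n(G,s)=\sum_{\alpha\in\mathcal W_n(G)}r_\alpha^s$.*

(i) *If $Z_n(G,s)\to0$, then $\dim_HK(G)\le s$.*

(ii) *If $G$ contains all but finitely many 1-cylinders and $Z_n(G,s)$ is unbounded, then $\dim_HK(G)\ge s$.*

*Proof.* For (i), cover $K(G)$ by the sets $\phi_\alpha(X_{t(\alpha)})$ with $\alpha\in\mathcal W_n(G)$.

In (ii), all words of the sets $\mathcal W_n(G)$ use a fixed finite alphabet $E_0$. Constants in this proof may depend on $E_0$. Put $Y=\bigcap_nS_n(G)$.

Take a ball of radius $r<1$. For each $\omega\in Y$ projecting into it, let $\alpha$ be the shortest prefix of $\omega$ with $r_\alpha\le r$. Then $r_\alpha\ge cr$. The words so obtained are pairwise incomparable, so the sets $\phi_\alpha(\operatorname{Int}X_{t(\alpha)})$ are disjoint. They have volume at least $cr^d$ and lie in a ball of radius $Cr$. Hence there are at most $C$ such words.

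Suppose that $\dim_HK(G)<s$. Cover $K(G)$ by balls whose radii have a sufficiently small sum of $s$-th powers. The preceding paragraph yields a set $\mathcal C$ of words whose cylinders cover $Y$, with
$$u:=\sum_{\alpha\in\mathcal C}r_\alpha^s<1.$$

There is $\ell$ such that every word in $\mathcal W_\ell(G)$ has a prefix in $\mathcal C$. Otherwise König's lemma gives a sequence $\omega$ with $\omega|_n\in\mathcal W_n(G)$ for all $n$ and no prefix in $\mathcal C$. Since $G$ is a union of $m$-cylinders, $\omega\in Y$, a contradiction.

Removing prefixes repeatedly, we write each word of $\mathcal W_n(G)$ as a concatenation of words of $\mathcal C$ followed by fewer than $\ell$ letters of $E_0$. Thus $Z_n(G,s)\le\ell|E_0|^\ell/(1-u)$ for all $n$, contrary to hypothesis. ∎

*Proof of Theorem C.* Choose a finite $E_0\subset E$ with $\sum_{e\notin E_0}\mu_b[e]\le\varepsilon^2$, and put
$$G^-=H\setminus\partial_mH,\qquad G^+=H\cup\partial_mH\cup\bigcup_{e\notin E_0}[e].$$
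These are unions of $m$-cylinders with $\mu_b(G^\pm\triangle H)\le2\varepsilon^2$, and
$$K(G^+)\subset K(B)\subset K(G^-).$$

Let $G$ be either of them, and let $s$ be real with $|s-b|\le2\varepsilon/\chi$. The sets $G$ and $G\cap\sigma^{-1}S_N(G)$ are unions of $3m$-cylinders, of $\mu_b$-measure at most $2\varepsilon$. For small $\varepsilon$ we have $|s-b|\le\delta_0/(3m)$, and also $\varepsilon^{-1/(3m)}\le e$. Lemma 4 and (7) give
$$\mu_s(G)\le4\varepsilon,\qquad\mu_s(G\cap\sigma^{-1}S_N(G))=q+O(N\varepsilon^2),$$
where $q=\theta(B)\varepsilon$ is computed with $\mu_b$. We may therefore apply (8) to $\mu_s$.

The union of the cylinders of $\mathcal W_n(G)$ lies between $S_n(G)$ and $S_{n-m}(G)$. By the Gibbs property, its $\mu_s$-measure is comparable to $e^{-nP(s)}Z_n(G,s)$. Moreover $P(s)=\chi(b-s)+O(\varepsilon^2)$. Hence there is $C_1$, independent of $B$ and $s$, such that
$$\limsup_{n\to\infty}\Big|\frac1n\log Z_n(G,s)-\big(\chi(b-s)-q\big)\Big|\le C_1N\varepsilon^2 .$$

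Put $s_\pm=b-(q\pm2C_1N\varepsilon^2)/\chi$. For small $\varepsilon$ both numbers are positive and lie in the permitted interval. The last estimate gives $Z_n(G^+,s_+)\to\infty$ and $Z_n(G^-,s_-)\to0$. By Lemma 5,
$$s_+\le\dim_HK(B)\le s_-.$$
This is the first assertion. The others follow from Theorem B with $f=b\zeta$ and $P=0$. ∎

## 7. Sharpness

**WBT can fail almost everywhere.** On $[0,1]$ take $\phi_e(x)=2^{-e}+2^{-4^e}x$ for $e\ge1$, with Bernoulli weights $2^{-e}$. The images are disjoint, the entropy is finite, and the Lyapunov exponent is infinite. By the strong law of large numbers, the lower local dimension is zero almost everywhere. At such a point, for every $\beta>0$ there are arbitrarily small $r$ with $\varepsilon_r^\beta>r$. The annulus in the definition of WBT then contains the ball, so WBT fails. Theorem B still gives the limit 1 outside a countable set.

**The error $\varepsilon^2\log(1/\varepsilon)$ is optimal.** Take the doubling map with Lebesgue measure. Let $B$ be the open dyadic interval coded by $0^{k-1}1$, so that $\varepsilon=2^{-k}$. This word does not overlap itself. In the notation of Lemma 3, this gives $d_n=\varepsilon a_{n-k+1}$. Hence $a_{n+1}\le(1-\varepsilon)a_n$, and then $d_n\ge\varepsilon(1-\varepsilon)^{-(k-1)}a_n$ for $n\ge k$. Therefore
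$$R(B)-\theta(B)\varepsilon\ge R(B)-\varepsilon\ge(k-1)\varepsilon^2 .$$
Here $\chi=\log2$, and $K(B)$ differs from $K([0^{k-1}1])$ by a countable set. Lemma 5 gives $1-\dim_HK(B)=R(B)/\log2$. So the error in Theorem C is also optimal.

**A limit need not exist outside cases (a)–(c).** On $[0,1]$ let $\phi_1(x)=\phi_2(x)=x/4$ and $\phi_3(x)=(x+3)/4$, and forbid the words $11$ and $22$. Let $\mu$ be the stationary Markov measure with doubly stochastic matrix
$$\begin{pmatrix}0&1/2&1/2\\3/4&0&1/4\\1/4&1/2&1/4\end{pmatrix}.$$
For $z=0$ and $r=2\cdot4^{-n}$, the set $H_r$ is the union of the $n$-cylinders $[1212\dots]$ and $[2121\dots]$. Since $F_0=\{1,2\}$, we have $\Theta_0(r)=1-\varepsilon_{r/4}/\varepsilon_r$. This equals $3/8$ for odd $n$ and $2/5$ for even $n$. By Theorem B, $R(B(0,r))/\varepsilon_r$ does not converge.

**Strong regularity is needed in Theorem C.** Consider an infinite conformal iterated function system with the OSC that is not strongly regular. By Bowen's formula [MU], $b=\inf\{s:\sum_er_e^s<\infty\}$. Deleting one letter does not change this infimum, so the remaining limit set still has dimension $b$. A hole $B\subset\phi_e(\operatorname{Int}X)$ misses all the other first-level images. Thus $K(B)$ contains the limit set with $e$ deleted, and the dimension does not drop at all.
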